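\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Transverse localization and stability of multi-dimensional
periodic wave patterns of the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic traveling waves of the Zakharov-Kuznetsov equation with
arbitrary dependence on the transverse variables. We first extend the transverse
instability of the cnoidal waves: in up to five spatial dimensions, every
symmetric wave with one crest per period is linearly unstable unless its
oscillations are square integrable in the transverse variables. We then show that
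this exception is real, by exhibiting two families of multi-dimensional periodic
waves that are linearly stable to all finite-energy perturbations in the whole
space. The first consists of cnoidal waves of any elliptic parameter guided by a
shear flow. The second consists of infinite chains of solitary waves in two and
three dimensions. This answers the question, raised by Biondini and Chernyavsky,
of whether the equation has stable two-dimensional wave patterns. The proof
combines two indefinite conserved quadratic forms into a positive one, uniformly
in the Floquet exponent.
\end{abstract}

\section{Introduction}

A nonlinear wave train that is stable in one spatial dimension can be destroyed by
perturbations that vary along its crests. When this happens to the plane waves of
a dispersive model, it is natural to ask whether the model can sustain a coherent
periodic structure of any kind.

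In one dimension the basic example is the cnoidal wave of the Korteweg-de Vries
(KdV) equation, whose modulations were described by Whitham \cite{Whitham}. Its
spectral stability was proved in \cite{BD}, its orbital stability under subharmonic
perturbations in \cite{DK}, and its linear stability up to phase modulation in
\cite{Rodrigues}. Nonlinear stability under localized perturbations was obtained
very recently in \cite{BdR}. In their treatment of the KdV equation, all of these
works use its integrable structure.

The Zakharov-Kuznetsov (ZK) equation \cite{ZK} extends the KdV equation to
ion-acoustic waves in a magnetized plasma, and has no known integrable structure.
With the dispersion parameter scaled to one, it reads
\begin{equation}
u_t+uu_x+(\Delta u)_x=0,\qquad (x,y)\in\R\times\R^{d},\qquad N=d+1\ge2 .
\label{e:ZK}
\end{equation}
The instability of its plane waves was investigated by asymptotic methods in
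\cite{Infeld,AR}. Rigorous results are in \cite{RT,Yamazaki} for line solitons and
in \cite{Johnson,Natali} for periodic plane waves. In contrast, for $N=2,3$ the
fully localized solitary wave is stable \cite{deBouard}, and well-ordered finite
sums of such waves were treated in \cite{CMPS}.

Biondini and Chernyavsky \cite{BC} derived the Whitham system for \eqref{e:ZK}.
They used it to show that every cnoidal wave traveling along the $x$ axis is
transversely unstable, and to compute the long-wave growth rate. (The published
version also considers oblique plane waves.) They then asked whether \eqref{e:ZK}
has exact solutions that describe stable two-dimensional wave patterns. To our
knowledge, all previous results on the stability of periodic waves of \eqref{e:ZK}
concern plane waves, and no $x$-dependent periodic wave was known to be stable
in~$\R^N$.

Two difficulties arise once the wave depends on $y$. First, the linearized problem
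no longer reduces to ordinary differential equations. Second, the $x$-average of
$u$ is conserved for each $y$, so there are infinitely many mean-flow modes. Their
frequencies vanish with the Floquet exponent, as do those of the modes of negative
energy. Stability therefore requires estimates that are uniform in this limit.

This work has two main results. Theorem~\ref{t:unstable} extends the instability
found in \cite{BC} from plane waves to all symmetric single-crested waves that are
not transversely localized. Theorems~\ref{t:guided} and~\ref{t:chain} show that
localized waves can be stable, which answers the above question affirmatively. The
results are stated in section~\ref{s:results}, and the instability is proved in
section~\ref{s:unstable}. In section~\ref{s:criterion} we establish a stability
criterion that does not use integrability. In section~\ref{s:stable} we apply it:
in \ref{s:kdv} we analyze the KdV limit, in \ref{s:guided} we treat guided cnoidal
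waves, in \ref{s:chain} chains of solitary waves, and in \ref{s:nonlinear} the
nonlinear co-periodic problem. We close in section~\ref{s:conclusions} with some
open questions.

\section{Periodic wave patterns of the ZK equation}
\label{s:results}

\subsection{Wave patterns and the linearized equation}

By a \emph{wave pattern} we mean a real solution $u=\Phi(x-ct,y)$ of \eqref{e:ZK},
bounded together with all its derivatives, such that $\Phi$ is even and
$T$-periodic in $x$ and $\Phi_x\not\equiv0$. We write $k=2\pi/T$ and
$\Omega=(-T/2,T/2)\times\R^d$. The pattern is \emph{single-crested} if
$\Phi_x\le0$ for $0<x<T/2$. It is \emph{localized} if $\Phi_x\in L^2(\Omega)$.

In the comoving frame, the profile equation and the linearized ZK equation are
\begin{equation}
L\Phi_x=0,\qquad w_t=\partial_xLw,\qquad\text{where}\quad L=-\Delta+c-\Phi .
\label{e:lin}
\end{equation}
By elliptic regularity, a localized pattern has $\Phi_x\in H^j(\Omega)$ for all
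$j$. By the usual energy estimates, $\partial_xL$ generates a strongly continuous
group on each $H^j(\R^N)$. We call $\Phi$ \emph{linearly stable} if all solutions
satisfy
\begin{equation}
\|w(t)\|_{H^1(\R^N)}\le C(1+|t|)\,\|w(0)\|_{H^1(\R^N)},\qquad t\in\R .
\label{e:growth}
\end{equation}
In particular, the spectrum of $\partial_xL$ is then purely imaginary.

The factor $1+|t|$ allows for a drift of the crests. To factor out this drift for
a localized pattern, let $\psi_j$ equal $\Phi_x$ for $|x-jT|<T/2$ and zero
elsewhere, and set
\[
\|w\|_*^2=\Big\|w-\sum_ja_j\psi_j\Big\|_{H^1(\R^N)}^2+\sum_j|a_{j+1}-a_j|^2,
\qquad a_j=\<w,\psi_j\>/\|\psi_j\|^2 .
\]
Thus $-a_j$ is the displacement of the $j$-th crest. The sharper estimate that we
will prove is
\begin{equation}
\|w(t)\|_*\le C\,\|w(0)\|_*\,,\qquad t\in\R .
\label{e:bounded}
\end{equation}

Throughout, $\|\cdot\|$ and $\<\cdot,\cdot\>$ are the $L^2$ norm and inner product
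(linear in the first argument), and $P$ is the average in $x$ over one period. We
also write
\[
L[w,h]=\int_\Omega\nabla w\cdot\nabla\bar h+(c-\Phi)w\bar h,\qquad L[w]=L[w,w],
\]
and similarly for other Hermitian forms. The \emph{index} of a form is the largest
dimension of a subspace on which it is negative definite. The positive constants
$C$ and $\gamma$ may change from line to line.

\subsection{Statement of the results}

\begin{theorem}\label{t:unstable}
Let $\Phi$ be a single-crested wave pattern. Assume either that $N\le5$ and $\Phi$
is not localized, or that $N$ is arbitrary and $\Phi$ is periodic in all transverse
variables. Then the spectrum of $\partial_xL$ in $H^1(\R^N)$ contains a number
$\lambda>0$, and $\|\e^{t\partial_xL}\|\ge\e^{\lambda t}$ for $t\ge0$.
\end{theorem}

The cnoidal waves traveling along the $x$ axis are the special case in which
$\Phi$ does not depend on $y$. Lattices of lumps are another example. To obtain one
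for $N\le5$, minimize $\|\Phi\|_{H^1}/\|\Phi\|_{L^3}$ on a large cubic torus, apply
Steiner symmetrization in $x$, and multiply by a suitable constant. The minimizer
depends on all variables, because the quotient diverges with the size of the torus
on functions that are independent of one of them. For $N\le5$ the theorem also
covers waves with no periodicity or limiting behavior in $y$.

Our first stable family rides on a shear flow. Any function $U(y)$ solves
\eqref{e:ZK}. We assume that $U$ is bounded with all its derivatives, and that the
bottom $E_0$ of the spectrum of $-\Delta_y-U$ is an isolated eigenvalue. For
$N=2,3$ this holds whenever $U\ge0$, $U\not\equiv0$ and $U\to0$ at infinity, however
weak the flow. Let $\chi>0$ be the normalized ground state, and let
$\beta=\int\chi^3\,\d y$. Denote the complete elliptic integrals by $K_m$ and $E_m$.

\begin{theorem}\label{t:guided}
Let $N\ge2$, let $U$ be as above, and let $0<m<1$. For all sufficiently small
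$\delta>0$ there is a localized single-crested wave pattern with $T=2K_m/\delta$,
$c=-E_0+(8m-4)\delta^2$ and
\[
\Phi(x,y)=U(y)+12m\beta^{-1}\delta^2\,\mathrm{cn}^2(\delta x,m)\,\chi(y)+O(\delta^4)
\]
uniformly in $\R^N$, for which \eqref{e:growth} and \eqref{e:bounded} hold.
\end{theorem}

The second family needs no background flow and is not of small amplitude. Let $Q$
be the positive radial decaying solution of $-\Delta Q+Q=Q^2/2$ in $\R^N$.

\begin{theorem}\label{t:chain}
Let $N=2$ or $3$. For all sufficiently large $T$ there is a localized
single-crested wave pattern with $c=1$ and
$\|\Phi-Q\|_{H^4(\Omega)}=O(\e^{-T/4})$, for which \eqref{e:growth} holds. In
addition, \eqref{e:bounded} holds for perturbations that are even in each
transverse variable.
\end{theorem}

As solutions of an elliptic equation, such chains are known
\cite{Dancer,Malchiodi}; the new assertion is their stability. Both families are
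also nonlinearly stable under perturbations of the same period in $x$.

\begin{corollary}\label{c:orbital}
Let $\Phi$ be as in Theorem~\ref{t:guided} with $N\le6$, or as in
Theorem~\ref{t:chain}. Let $u$ be a solution of \eqref{e:ZK} that is $T$-periodic
in $x$, with $u-\Phi\in C([0,t_*);H^j(\Omega))$ for some $j>N/2+3$. If
$\|u(0)-\Phi\|_{H^1(\Omega)}$ is small enough, then for all $0\le t<t_*$
\[
\inf_{x_0}\|u(t)-\Phi(\cdot-x_0,\cdot)\|_{H^1(\Omega)}
\le C\|u(0)-\Phi\|_{H^1(\Omega)} .
\]
The constant and the smallness threshold depend only on $\Phi$.
\end{corollary}

\section{Transverse instability of non-localized wave patterns}
\label{s:unstable}

In this section we prove Theorem~\ref{t:unstable}. Until the last step, all
functions are $T$-periodic in $x$.

\subsection{A negative direction with zero mean}

\begin{lemma}\label{l:negative}
Under the hypotheses of Theorem~\ref{t:unstable} there is a smooth function $w$,
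even in $x$ and compactly supported in $y$, with $Pw=0$ and $L[w]<0$.
\end{lemma}

\begin{proof}
By the strong maximum principle, $p=-\Phi_x$ is positive for $0<x<T/2$. Define the
local amplitude $b(y)=\int_0^{T/2}p\sin kx\,\d x>0$. Since $Lp=0$,
\[
\Delta_yb=\int_0^{T/2}(k^2+c-\Phi)\,p\sin kx\,\d x,
\qquad\text{so}\qquad|\Delta_yb|\le Cb .
\]
Harnack's inequality gives $b(y')\le Cb(y)$ for $|y'-y|\le2$. The odd part of a
periodic test function $\phi$ is bounded by $C\|\phi_x\|_\infty|\sin kx|$, and $p$
is odd. Hence a fixed negative Sobolev norm of $p$ on the set $|y'-y|<2$ is at most
$Cb(y)$. Interior elliptic estimates then give
\begin{equation}
|\partial^\alpha p(x,y)|\le C_\alpha\,b(y)\qquad\text{for every multi-index }\alpha .
\label{e:harnack}
\end{equation}

Put $f=\Phi_{xx}$ and $g=p^2-P(p^2)$. Both are even in $x$ and have zero mean.
Differentiating $L\Phi_x=0$ gives $Lf=\Phi_x^2$. Therefore, for each $y$,
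\begin{equation}
\int fLf\,\d x=\int\Phi_x^2\Phi_{xx}\,\d x=0,\qquad
\int gLf\,\d x=\int g^2\,\d x\ge\gamma b^4 .
\label{e:fg}
\end{equation}
The last inequality holds because $p^2$ vanishes at $x=0$, has maximum at least
$\gamma b^2$, and has Lipschitz constant at most $Cb^2$.

Let $w=\eta(y)(f-\varepsilon g)$, with $0\le\eta\in C_c^\infty$ and
$0<\varepsilon<1$. Integration by parts and \eqref{e:fg} give
\[
L[w]=\int_\Omega-2\varepsilon\eta^2g^2
-\varepsilon\nabla(\eta^2)\cdot(f\nabla g-g\nabla f)
+\varepsilon^2\eta^2gLg+|\nabla\eta|^2(f-\varepsilon g)^2 .
\]
By \eqref{e:harnack}, \eqref{e:fg} and the boundedness of $b$,
\[
L[w]\le\int_{\R^d}(C\varepsilon^2-2\gamma\varepsilon)\eta^2b^4
+C\eta|\nabla\eta|b^3+C|\nabla\eta|^2b^2 .
\]
Fix $\varepsilon$ small and take $\eta=\theta^2$, as in the Liouville theorems for
stable solutions of elliptic equations \cite{Farina}. Young's inequality yields
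\[
L[w]\le-\gamma\int_{\R^d}\theta^4b^4+C\int_{\R^d}|\nabla\theta|^4 .
\]
If $d\le4$, we can keep $\theta=1$ on the unit ball and make the last integral
arbitrarily small, using a logarithmic cutoff when $d=4$. If $\Phi$ is periodic in
$y$, then $\inf b>0$, and a cutoff at radius $R$ gives
$L[w]\le-\gamma R^d+CR^{d-4}$. In both cases we can achieve $L[w]<0$.
\end{proof}

\subsection{Construction of the unstable spectrum}

We now use a version of the classical variational argument for real eigenvalues
\cite{Grillakis}, regularized to allow for continuous spectrum. Let $L_o$ be $L$ on
functions odd in $x$, and let $L_e$ be $(1-P)L$ on even functions of zero mean. For
odd $z\in H^1$, Jacobi's identity and Fatou's lemma give
\[
L[z]\ge2\int_{0<x<T/2}p^2\,|\nabla(z/p)|^2 .
\]
Thus $L_o\ge0$. Moreover $\ker L_o=\{0\}$, because $p\notin L^2(\Omega)$.

The operator $J=\partial_x^{-1}$ is bounded and skew-adjoint on functions of zero
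mean, and it reverses parity. For $0<\nu<1/4$ consider the self-adjoint operator
\[
\mathcal N(\lambda,\nu)=L_e+\lambda^2J^*(L_o+\nu)^{-1}J .
\]
Take $w$ from Lemma~\ref{l:negative} and set
$z_\tau=\mathbf 1_{[\tau,\infty)}(L_o)Jw$. Since $L_o$ has no kernel,
$z_\tau\to Jw$ in $H^2$ as $\tau\downarrow0$. Fix $\tau>0$ so that
$w_\tau=\partial_xz_\tau$ satisfies $L[w_\tau]<0$. Then
\[
\<\mathcal Nw_\tau,w_\tau\>\le L[w_\tau]+\lambda^2\|z_\tau\|^2/\tau ,
\]
which is negative for some $\lambda=\lambda_1>0$ independent of $\nu$. On the other
hand, $L_o+\nu\le C-\Delta$ implies
$\mathcal N\ge-\Delta-C+\lambda^2(C-\Delta)^{-2}$. This is positive for some large
$\lambda=\lambda_2$ independent of $\nu$. By continuity, for each $\nu$ there is
$\lambda\in[\lambda_1,\lambda_2]$ at which the bottom of the spectrum of
$\mathcal N$ is zero.

For this $\lambda$ choose $w_e$ with $\|w_e\|=1$ and $\|\mathcal Nw_e\|\le\nu$. Put
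$w_o=\lambda(L_o+\nu)^{-1}Jw_e$, $W=w_e+w_o$ and $\mathcal R=(1-P)L-\lambda J$. Then
\[
r:=\mathcal RW=\mathcal Nw_e-\nu w_o,\qquad\|r\|\le2\nu\|W\| .
\]
The operator $\mathcal R-(1-\Delta)$ is bounded on the functions of zero mean in
$H^2$. Hence $\tilde W=W-(1-\Delta)^{-1}r$ satisfies
$\|\mathcal R\tilde W\|_{H^2}\le C\nu\|\tilde W\|$. It follows that
$\tilde W\in H^4$ and
\[
\|(\partial_xL-\lambda)\tilde W\|_{H^1(\Omega)}\le C\nu\|\tilde W\|_{H^1(\Omega)} .
\]

Finally, multiply the periodic function $\tilde W$ by a smooth cutoff
$\theta(x/R)$. The commutator has relative size $O(1/R)$, so for large $R$ the same
inequality holds in $H^1(\R^N)$. Letting $\nu\to0$ along a subsequence, we obtain
an approximate eigenvalue $\lambda\ge\lambda_1$ of $\partial_xL$. Then
$\e^{\lambda t}$ is an approximate eigenvalue of $\e^{t\partial_xL}$. This proves
Theorem~\ref{t:unstable}.

\section{Stability analysis via a positive conserved form}
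\label{s:criterion}

In this section $\Phi$ is a localized wave pattern.

\subsection{Bloch decomposition and conserved forms}

The Bloch transform $w\mapsto\sum_j\e^{-ij\kappa T}w(x+jT,y)$ decomposes the
linearized flow on $H^1(\R^N)$ into flows on the spaces
\[
H_\kappa=\{w\in H^1(\Omega):\ w(T/2,\cdot)=\e^{i\kappa T}w(-T/2,\cdot)\},
\qquad|\kappa|\le k/2 .
\]
By complex conjugation it is enough to consider $0<\kappa\le k/2$. With these
boundary conditions $D=-i\partial_x$ is invertible, and $S_\kappa=\kappa D^{-1}$ is
self-adjoint on $L^2(\Omega)$ with norm one. Fourier series show that $S_\kappa$ is
norm-continuous for $0\le\kappa\le k/2$ if we set $S_0=P$.

The equation $w_t=iDLw$ conserves both $L[w]$ and $\<D^{-1}w,w\>$. Therefore it
conserves
\[
F_{s,\kappa}[w]=L[w]-s\<S_\kappa w,w\>\qquad\text{for every }s\in\R .
\]

Let $\psi=\Phi_x|_\Omega$ and $\Phi^\circ=\Phi-\Phi(T/2,y)$. Both vanish at
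$x=\pm T/2$, so both belong to \emph{every} $H_\kappa$, and
$D^{-1}\psi=i\Phi^\circ$. Integration by parts gives, for $w\in H_\kappa$,
\begin{equation}
F_{s,\kappa}[w,\psi]=i\kappa\,\ell_{s,\kappa}(w),\qquad
\ell_{s,\kappa}(w)=s\<w,\Phi^\circ\>
+\frac{1-\e^{-i\kappa T}}{i\kappa}\int_{\R^d}(w\,\Phi_{xx})(T/2,y)\,\d y .
\label{e:ell}
\end{equation}
At $\kappa=0$ we define $\ell_{s,0}$ by replacing the fraction with $T$. Note that
$\ell_{s,\kappa}(\psi)=0$, so that $F_{s,\kappa}[\psi]=0$.

\subsection{The stability criterion}

\begin{proposition}\label{p:criterion}
Suppose that there are $\gamma>0$ and $s_-<0<s_+$ such that, for all
$0<\kappa\le k/2$:
\begin{itemize}
\item[\rm(H1)] $L[w]\ge\gamma\|w\|^2$ on a closed subspace of $H_\kappa$ of
codimension at most two;
\item[\rm(H2)] for each of $s=s_\pm$, one has $F_{s,\kappa}[h]\ge\gamma\|h\|^2$
whenever $h\in H_\kappa$, $\<h,\psi\>=0$ and $\ell_{s,\kappa}(h)=0$.
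\end{itemize}
Then \eqref{e:growth} and \eqref{e:bounded} hold. If $\Phi$ is even in each
transverse variable, the same implication holds within the class of perturbations
with that symmetry.
\end{proposition}

\begin{proof}
All constants below are independent of $\kappa$. In the symmetric case, all test
functions are chosen even in the transverse variables. Since
$F_{s,\kappa}[w]\ge\|w\|_{H^1}^2-C\|w\|^2$, both hypotheses also hold with the
$H^1$ norm on the right. Write $w=a\psi+h$ with $\<h,\psi\>=0$, and give $H_\kappa$
the Hilbert norm
\[
\|w\|_\kappa^2=\kappa^2|a|^2+\|h\|_{H^1}^2\le C\|w\|_{H^1}^2 .
\]
By \eqref{e:ell},
$F_{s,\kappa}[w]=F_{s,\kappa}[h]+2\,\mathrm{Re}\,(i\kappa\bar a\,\ell_{s,\kappa}(h))$.
So in this norm $F_{s,\kappa}$ is represented by $\mathsf L-s\mathsf S$, where
$\mathsf L$ and $\mathsf S$ are uniformly bounded self-adjoint operators.

\smallskip
\emph{Step 1: for $s=s_\pm$, the operator $\mathsf L-s\mathsf S$ has index one and a
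uniformly bounded inverse.}
Fix $h_0\in C_c^\infty(\Omega)$, even in $x$, with $\<h_0,\Phi^\circ\>=1$. The Gram
matrix of $F=F_{s,\kappa}$ on the vectors $\psi/\kappa$ and $h_0$ is bounded and has
determinant $-s^2$. Thus $F$ is uniformly nondegenerate on their span, with index
one, and the $F$-orthogonal projection onto this span is uniformly bounded.

If $w=a\psi+h$ is $F$-orthogonal to both vectors, then $\ell_{s,\kappa}(h)=0$ and
$|s\kappa a|=|F[h,h_0]|\le C\|h\|_{H^1}$. By (H2),
$F[w]=F[h]\ge\gamma\|w\|_\kappa^2$. This proves the claim.

\smallskip
\emph{Step 2: $\mathsf L$ has index two and a uniformly bounded inverse.}
Let $e_1=\psi\,\mathrm{sgn}\,x$ and $e_2=\psi/\kappa$. These vectors are bounded in
$\|\cdot\|_\kappa$. The form $L$ vanishes identically on their span, because $\psi$
solves $L\psi=0$ with Dirichlet conditions on each half of $\Omega$.

By unique continuation, neither $\Phi_{xx}(0,\cdot)$ nor $\Phi_{xx}(T/2,\cdot)$
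vanishes identically. For $f\in C_c^\infty(\Omega)$ we have
\[
L[f,e_1]=-2\int(f\,\Phi_{xx})(0,y)\,\d y,\qquad L[f,e_2]=0 .
\]
For $f=\e^{i\kappa x}\Phi_{xx}(T/2,y)$, formula \eqref{e:ell} gives
$|L[f,e_2]|\ge\gamma$. Taking linear combinations, we find uniformly bounded
$f_1,f_2\in H_\kappa$ with $L[f_i,e_j]=\delta_{ij}$. For a small fixed
$\varepsilon>0$ and all $\alpha\in\mathbb C^2$,
\[
L\Big[\sum_j\alpha_j(e_j-\varepsilon f_j)\Big]
=(-2\varepsilon+O(\varepsilon^2))|\alpha|^2\le-\varepsilon|\alpha|^2 .
\]
Hence $L[w]\le-\gamma\|w\|_\kappa^2$ on a two-dimensional subspace. By (H1),
$L[w]\ge\gamma\|w\|_\kappa^2$ on a subspace of codimension two. The min-max
principle proves the claim.

\smallskip
\emph{Step 3: a positive conserved form.}
Let $A=\mathsf L/s_+-\mathsf S$ and $B=\mathsf S-\mathsf L/s_-$. Each has index one.
Their sum is a positive multiple of $\mathsf L$, so it has index two. Consider
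their parallel sum
\begin{equation}
M=A-A(A+B)^{-1}A=A(A+B)^{-1}B
=\frac{(\mathsf L-s_+\mathsf S)\,\mathsf L^{-1}(\mathsf L-s_-\mathsf S)}{s_+-s_-}\,.
\label{e:M}
\end{equation}
Completing the square gives, for all $w,v\in H_\kappa$,
\[
A[w+v]+B[v]=(A+B)\big[v+(A+B)^{-1}Aw\big]+M[w] .
\]
Thus $A\oplus B$, which has index two, is congruent to $(A+B)\oplus M$. Since $A+B$
already has index two, $M\ge0$. Both $M$ and $M^{-1}=A^{-1}+B^{-1}$ are uniformly
bounded, and therefore
\begin{equation}
\gamma\|w\|_\kappa^2\le M[w]\le C\|w\|_\kappa^2 .
\label{e:Mcoercive}
\end{equation}
The invertible flow map $\mathcal U=\e^{t\partial_xL}$ satisfies
$\mathcal U^*A\,\mathcal U=A$, hence $\mathcal UA^{-1}\mathcal U^*=A^{-1}$, and
likewise for $B$. Adding and inverting gives $\mathcal U^*M\mathcal U=M$.
Consequently $\|w(t)\|_\kappa\le C\|w(0)\|_\kappa$.

\smallskip
\emph{Step 4: return to the whole space.}
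The coefficient $a$ of the Bloch transform is $\sum_j\e^{-ij\kappa T}a_j$, and
$\kappa$ is comparable to $|\e^{i\kappa T}-1|$. Squaring the last bound and
integrating in $\kappa$ gives \eqref{e:bounded}.

Next fix $\zeta\in C_c^\infty(\Omega)$ with $\<\psi,\zeta\>=1$. Then
$a=\<w,\zeta\>-\<h,\zeta\>$ and
\[
\frac{\d}{\d t}\<w,\zeta\>=-L[w,\zeta_x]=-L[h,\zeta_x] .
\]
Since $\|h(t)\|_{H^1}\le C\|w(0)\|_{H^1}$, we get
$|a(t)|\le C(1+|t|)\|w(0)\|_{H^1}$. Integration in $\kappa$ now gives
\eqref{e:growth}.
\end{proof}

The parallel sum was introduced for positive matrices in \cite{AD}. Formula
\eqref{e:M} is in the spirit of definitizable operators \cite{Langer} and of Krein
signature counts \cite{HK,KM}. What makes the estimate uniform as $\kappa\to0$ is
the exact identity \eqref{e:ell}.

We also note that (H1) forces $\Phi_x$ to have one sign for $0<x<T/2$. Otherwise
its positive and negative parts on the two halves of $\Omega$ would span a
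four-dimensional subspace on which the form $L$ vanishes. The patterns constructed
below satisfy (H1) and $\Phi(0,0)>\Phi(T/2,0)$, so they are single-crested.

\section{Stable wave patterns of the ZK equation}
\label{s:stable}

\subsection{The cnoidal waves of the KdV equation and the Whitham velocities}
\label{s:kdv}

In this subsection there is no variable $y$. We use the notation of
section~\ref{s:criterion} for the wave $\varphi=12m\,\mathrm{cn}^2(x,m)$, with
$T=2K_m$ and speed $c_0=8m-4$. It satisfies
\begin{equation}
-\varphi''+c_0\varphi-\varphi^2/2=-24m(1-m).
\label{e:phi}
\end{equation}
Put $n=\mathrm{dn}^2(x,m)$, $\sigma=2-m$ and $R(\mu)=\mu(\mu-1+m)(\mu-1)$. Then
\[
L=-\partial_x^2+4\sigma-12n,\qquad (n')^2=-4R(n),\qquad n''=-2R'(n).
\]

We first recall the spectrum of $L$. One has
\[
L\,\mathrm{dn}=3\sigma\,\mathrm{dn}-10\,\mathrm{dn}^3,\qquad
L\,\mathrm{dn}^3=6(1-m)\,\mathrm{dn}-5\sigma\,\mathrm{dn}^3,\qquad L\varphi'=0 .
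\]
This gives the periodic eigenvalues $-\sigma\pm(\sigma^2+15m^2)^{1/2}$ and $0$.
Their eigenfunctions have at most two zeros per period, so these are the lowest
three. Floquet theory \cite{Eastham} then gives three facts. Zero is a simple
periodic eigenvalue. The third eigenvalue of $L$ on $H_\kappa$ is positive for
every $\kappa$. For $0<\kappa\le k/2$ the first two are negative.

\begin{lemma}\label{l:kdv}
For each $0<m<1$ there are $s_-<0<s_+$ with the following property. If $s=s_\pm$,
$0\le\kappa\le k/2$, and $0\ne f\in H_\kappa$ satisfies
$\<f,\varphi'\>=\ell_{s,\kappa}(f)=0$, then $F_{s,\kappa}[f]>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the kernel of $F_{s,\kappa}$.}
We use squared eigenfunctions, as in \cite{BD}. Let $\omega=s\kappa\ne0$. The kernel
consists of the functions $w=z'$ with
\begin{equation}
Lz'=i\omega z,\qquad z(x+T)=\e^{i\kappa T}z(x).
\label{e:z}
\end{equation}
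Put $\rho=\omega/8$, and let $\mu$ be a root of $R(\mu)=\rho^2$. Then $\mu$ lies
outside $[1-m,1]$, the range of $n$, and we can define
\[
z=(\mu-n)\exp\Big(2i\rho\int_0^x\frac{\d x}{\mu-n}\Big),\qquad
\xi=2\rho\,P\Big(\frac1{\mu-n}\Big).
\]
Differentiation shows that $\sqrt z$ solves Hill's equation
$-f''+(\sigma-2n)f=\mu f$. Hence
\begin{equation}
z'''=4(\sigma-2n-\mu)z'-4n'z ,
\label{e:squared}
\end{equation}
and so $Lz'=4(\mu-n)z'+4n'z=8i\rho z$. Thus $z$ solves the differential equation in
\eqref{e:z}, with Floquet multiplier $\e^{i\xi T}$.

If the three roots $\mu_j$ are distinct, the three solutions are independent.
Indeed, if $\sum\alpha_jz_j=0$, then \eqref{e:squared} shows that
$\sum\alpha_j\mu_jz_j$ is a constant solution, hence zero. Repeating the argument
gives $\sum\alpha_j\mu_j^2z_j=0$, so all $\alpha_j$ vanish. By continuity, the three
roots account for all the multipliers also when two of them coincide.

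The band edges of Hill's equation are $0$, $1-m$ and $1$, with eigenfunctions dn,
cn and sn. So $\xi$ is real only for $\mu\in(0,1-m)\cup(1,\infty)$, where $|\xi|/2$
is the quasi-momentum. It follows that $|\xi|$ increases from $0$ to $k$ on the
first band, and from $k$ to $\infty$ on the second. The signs of $\xi$ and $\omega$
are opposite on the first band and equal on the second.

\smallskip
\emph{Step 2: the slopes.}
Let $\mu_*=Pn=E_m/K_m$. The standard formula for the derivative of the
quasi-momentum, $P(|f|^2)/(2\,\mathrm{Im}\,f'\bar f)$, gives
$\d\xi/\d\mu=(\mu-\mu_*)/\rho$. Therefore
\[
\frac{\d\omega}{\d\xi}=G(\mu):=\frac{4R'(\mu)}{\mu-\mu_*}
=\frac{4R'(\mu_*)}{\mu-\mu_*}+4R''(\mu_*)+12(\mu-\mu_*) .
\]
By Jensen's inequality, $R'(\mu_*)<P(R'(n))=-P(n'')/2=0$. Hence $G$ increases on
each band. (Its values at the band edges are the negatives of the three
KdV-Whitham velocities in the frame of the wave.)

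Let $r=\sqrt{1-m}$. The identity $n(x)\,n(x+K_m)=r^2$ implies $\mu_*>r$. Thus
\[
G(0)=-\frac{4r^2}{\mu_*}>-4r,\qquad
G(1-m)=\frac{4mr^2}{\mu_*-r^2}<4r(1+r),\qquad
G(1)=\frac{4m}{1-\mu_*}>4(1+r).
\]
Now fix $0<\kappa\le k/2$, and list the points with $\xi\equiv\kappa$ modulo $k$.
Recall that $\omega=0$ at the band edges.
\begin{itemize}
\item On the second band, $|\omega|>G(1)(|\xi|-k)\ge G(1)\kappa$.
\item On the first band, $\xi=\kappa$ gives $G(0)\kappa<\omega<0$, and
$\xi=\kappa-k$ gives $0<\omega<G(1-m)\kappa$.
\end{itemize}
In particular, $F_{s,\kappa}$ is nondegenerate for $s$ in either of the intervals
\[
I_-=\big(-4(1+r),\,-4r\big),\qquad I_+=\big(4r(1+r),\,4(1+r)\big).
\]
Between $0$ and each interval it degenerates at exactly one value of $s$.

\smallskip
\emph{Step 3: the case $\kappa>0$.}
At these two values of $s$ the kernel is spanned by a single $w=z'$, except possibly
for the finitely many $\kappa$ at which $\mu$ is a double root. Moreover,
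\[
\partial_sF_{s,\kappa}[w]=-\kappa\<iz,z'\>=2\kappa T\rho\,(\mu_*-\mu),
\]
which has the sign of $s$. So one eigenvalue crosses zero upward as $|s|$ increases.
The index is two at $s=0$, and hence it is one for $s\in I_\pm$. By nondegeneracy
and continuity, this also holds at the exceptional values of $\kappa$.

Suppose that $f$ is as in the lemma and $F_{s,\kappa}[f]\le0$. By \eqref{e:ell},
$F_{s,\kappa}$ is then nonpositive on the span of $f$ and $\varphi'$. This is
impossible for a nondegenerate form of index one. So the conclusion holds for all
$\kappa>0$ and all $s\in I_\pm$. In particular, $F_{s,\kappa}\ge0$ on
$\ker\ell_{s,\kappa}$.

\smallskip
\emph{Step 4: the case $\kappa=0$.}
Let $s\in I_\pm$ and $f\in H_0$ with $\ell_{s,0}(f)=0$. With $h_0$ as in
section~\ref{s:criterion}, the functions
$\e^{i\kappa x}f-s^{-1}\ell_{s,\kappa}(\e^{i\kappa x}f)\,h_0$ lie in
$\ker\ell_{s,\kappa}$ and tend to $f$ as $\kappa\to0$. Hence $F_{s,0}[f]\ge0$.

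If equality holds, then $F_{s,0}[\cdot,f]$ vanishes on $\ker\ell_{s,0}$, so it is a
multiple of $\ell_{s,0}$. If also $f\perp\varphi'$, then for some $\alpha$ the pair
$(\alpha,f)$ lies in the kernel of the form
\[
(\alpha,f)\mapsto F_{s,0}[f]+2\,\mathrm{Re}\,\big(\bar\alpha\,\ell_{s,0}(f)\big)
\qquad\text{on }\ \mathbb C\oplus\{f\in H_0:f\perp\varphi'\} .
\]
This form is represented by the identity plus a compact operator. It is affine in
$s$, and the coefficient of $s$ has finite rank.

At $s=0$ its kernel is trivial. Indeed, since $\varphi''(K_m)\ne0$, an element of
the kernel has $f(\pm K_m)=0$ and $Lf=0$ in $(-K_m,K_m)$. So $f$ is a multiple of
$\varphi'$, which gives $f=0$ and then $\alpha=0$. The kernel is therefore
nontrivial only at the zeros of a nonzero polynomial in $s$. It remains to choose
$s_\pm\in I_\pm$ away from these zeros.
\end{proof}

\subsection{Cnoidal waves guided by a shear flow}
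\label{s:guided}

We now prove Theorem~\ref{t:guided}. The scaling is the classical long-wave scaling
for waves on a shear flow (e.g., see \cite{Redekopp}). Let $H=-\Delta_y-U-E_0$, and
let $\Pi$ be the orthogonal projection onto $\chi$ in $L^2(\R^d)$. Then $H\Pi=0$ and
$H\ge\gamma(1-\Pi)$.

\paragraph{Existence.}
Put $\Phi=U+\delta^2\Psi(X,y)$, with $X=\delta x$ and $c=-E_0+\delta^2c_0$. The
profile equation holds if
\[
-\Psi_{XX}+\delta^{-2}H\Psi+c_0\Psi-\Psi^2/2=g(y),\qquad g=-24m(1-m)\chi/\beta .
\]
Equivalently,
\begin{equation}
\Psi=\mathcal G_\delta\big[(1-c_0)\Psi+\Psi^2/2+g\big],\qquad
\mathcal G_\delta=(1-\partial_X^2+\delta^{-2}H)^{-1}.
\label{e:fixed}
\end{equation}
We work in the algebra of $H^{2j}$ functions that are even and $2K_m$-periodic in
$X$, with $2j>N/2+3$. Let $\mathcal G_0=(1-\partial_X^2)^{-1}\Pi$, which is compact.
The norm is equivalent to $\|(1-\partial_X^2+H)^j\Psi\|$, so the spectral theorem
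gives $\|\mathcal G_\delta-\mathcal G_0\|=O(\delta^2)$.

By \eqref{e:phi}, $\Psi_0=\varphi(X)\chi(y)/\beta$ solves \eqref{e:fixed} at
$\delta=0$. The linearization there is $1-\mathcal G_0(1-c_0+\Psi_0)$. Its kernel
consists of the functions $f(X)\chi(y)$ with $f$ even and periodic and
$-f''+(c_0-\varphi)f=0$. By section~\ref{s:kdv}, $f=0$, so the linearization is
invertible. The implicit function theorem gives a solution
$\Psi_\delta=\Psi_0+O(\delta^2)$. By elliptic regularity it lies in every Sobolev
space.

\paragraph{Stability.}
Rescale $\kappa$ by $\delta$ and $s$ by $\delta^2$. Up to a positive factor,
$F_{s,\kappa}$ becomes
\[
F^\delta_{s,\kappa}[h]=\|h_X\|^2+\delta^{-2}\|H^{1/2}h\|^2
+\<(c_0-\Psi_\delta)h,h\>-s\<S_\kappa h,h\>,
\]
and the constraints are given by \eqref{e:ell} with $\Psi_\delta$ in place of $\Phi$.

Take $s_\pm$ from Lemma~\ref{l:kdv}, and suppose that (H2) fails along a sequence
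$\delta_i\to0$. After passing to a subsequence, there are $s\in\{s_-,s_+\}$,
$\kappa_i\to\kappa\in[0,\pi/(2K_m)]$ and $h_i\in H_{\kappa_i}$ that satisfy both
constraints, with $\|h_i\|=1$ and $F^{\delta_i}_{s,\kappa_i}[h_i]\le1/i$.

Then $\partial_Xh_i$ is bounded in $L^2$ and $\|(1-\Pi)h_i\|=O(\delta_i)$. By
interpolation, the traces of $(1-\Pi)h_i$ at $X=\pm K_m$ tend to zero in
$L^2(\R^d)$. Write $\Pi h_i=f_i(X)\chi$. Along a subsequence, $f_i\to f$ weakly in
$H^1$ and uniformly. Hence $f\in H_\kappa$ and $\|f\|=1$, and both constraints pass
to the limit. Since $\int\Psi_0\chi^2\,\d y=\varphi$, lower semicontinuity gives
$F_{s,\kappa}[f]\le0$ for the KdV form. This contradicts Lemma~\ref{l:kdv}.

If (H1) fails along $\delta_i\to0$, there are $\kappa_i\to\kappa$ such that every
closed subspace of $H_{\kappa_i}$ of codimension at most two contains a unit vector
$h_i$ with $F^{\delta_i}_{0,\kappa_i}[h_i]\le1/i$. Choose $h_i$ orthogonal to
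$g_1\chi$ and $g_2\chi$, where $g_1,g_2$ are the first two eigenfunctions of the KdV
operator $L$ on $H_\kappa$. The same argument produces a unit vector
$f\perp g_1,g_2$ with $L[f]\le0$. This contradicts the positivity of the third
eigenvalue.

So Proposition~\ref{p:criterion} applies for all small $\delta$, and
Theorem~\ref{t:guided} follows.

\subsection{Chains of solitary waves}
\label{s:chain}

We next prove Theorem~\ref{t:chain}. We use two known properties of $Q$. First, $Q$
and its derivatives are $O(\e^{-|(x,y)|})$. Second, for $N=2,3$ the form of
$-\Delta+1-Q$ is coercive in $H^1(\R^N)$ on the functions orthogonal to $Q$ and to
the components of $\nabla Q$ \cite{Weinstein,Kwong} (see also \cite{CMPS}).

It follows that there are $\gamma_0>0$ and $C$ such that, for all large $T$ and all
$h\in H^1(\Omega)$,
\begin{equation}
\int_\Omega|\nabla h|^2+(1-Q)|h|^2\ge3\gamma_0\|h\|_{H^1}^2
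-C\big(|\<h,Q\>|^2+|\<h,\nabla Q\>|^2\big).
\label{e:coercive}
\end{equation}
No boundary condition is needed here. To see this, take functions $\theta_1,\theta_2$
of $x/T$ with $\theta_1^2+\theta_2^2=1$, where $\theta_1=1$ for $|x|<T/4$ and
$\theta_1=0$ for $|x|>T/3$. Apply the whole-space result to $\theta_1h$, and use the
smallness of $Q$ and $\nabla Q$ on the support of $\theta_2$. The errors are
$o(1)\|h\|_{H^1}^2$ as $T\to\infty$.

\paragraph{Existence.}
The sum $Q_T=\sum_jQ(x-jT,y)$ equals $Q+O(\e^{-T/4})$ in $H^4(\Omega)$. It solves
$-\Delta\Phi+\Phi=\Phi^2/2$ up to an error $O(\e^{-T/4})$ in $H^2(\Omega)$.
Consider $-\Delta+1-Q_T$ on periodic functions that are even in every variable. Its
Rayleigh quotient at $Q_T$ tends to $-\int Q^3/(2\|Q\|^2)<0$. By
\eqref{e:coercive}, its spectrum apart from the lowest eigenvalue lies above
$\gamma_0$. So its inverse is bounded from $H^2$ to $H^4$, uniformly in $T$. The
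contraction principle gives a smooth periodic solution $\Phi$, even in every
variable, with $\|\Phi-Q\|_{H^4(\Omega)}=O(\e^{-T/4})$.

The linearized flow preserves parity in each transverse variable, so we can treat
the parity classes separately.

\paragraph{Perturbations even in all transverse variables.}
In this class, only $\<h,Q\>$ and $\<h,Q_x\>$ contribute to the right-hand side of
\eqref{e:coercive}. This gives (H1).

For (H2), take $s_\pm=\pm\gamma_0$. The constraint $\<h,\psi\>=0$ gives
$\<h,Q_x\>=o(1)\|h\|$. By the trace inequality, $\Phi(T/2,\cdot)$ and
$\Phi_{xx}(T/2,\cdot)$ are $O(\e^{-T/4})$ in $L^2(\R^d)$. The fraction in
\eqref{e:ell} has modulus at most $T$. Hence $\ell_{s_\pm,\kappa}(h)=0$ gives
\[
|\<h,Q\>|\le CT\e^{-T/4}\|h\|_{H^1},
\]
uniformly in $\kappa$. Since $\|S_\kappa\|=1$, \eqref{e:coercive} yields
$F_{s_\pm,\kappa}[h]\ge\gamma_0\|h\|_{H^1}^2$ for large $T$. So
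Proposition~\ref{p:criterion} applies.

\paragraph{Perturbations odd in some $y_i$.}
In this class, only $\<h,Q_{y_i}\>$ contributes to \eqref{e:coercive}. So $L$ is
positive definite on a subspace of codimension one. On $H_0$ it has the null vector
$\Phi_{y_i}$, and therefore it is nonnegative there. For odd $w\in H_\kappa$, the
function $|w|\,\mathrm{sgn}\,y_i$ is odd and lies in $H_0$. Hence
$L[w]\ge L[\,|w|\,\mathrm{sgn}\,y_i]\ge0$ for every $\kappa$.

Choose $\zeta\in C_c^\infty(\Omega)$, odd in $y_i$ and close to $Q_{y_i}$ in
$L^2(\Omega)$. By \eqref{e:coercive} and the Cauchy-Schwarz inequality for the form
$L$,
\[
\|w\|_{H^1}^2\le C\big(L[w]+|\<w,\zeta\>|^2\big),\qquad
\Big|\frac{\d}{\d t}\<w,\zeta\>\Big|=|L[w,\zeta_x]|\le CL[w]^{1/2}.
\]
Since $L[w]$ is conserved, $\|w(t)\|_{H^1}\le C(1+|t|)\|w(0)\|_{H^1}$ uniformly in
$\kappa$. This completes the proof of Theorem~\ref{t:chain}.

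\subsection{Nonlinear stability under co-periodic perturbations}
\label{s:nonlinear}

To prove Corollary~\ref{c:orbital}, we first show that
\begin{equation}
L[h]\ge\gamma\|h\|_{H^1}^2\qquad\text{if }\ h\in H_0,\quad Ph=0,\quad
\<h,\Phi^\circ\>=\<h,\psi\>=0 .
\label{e:constrained}
\end{equation}
Let $h_\kappa=\e^{i\kappa x}h$. For $a\psi+v\in H_\kappa$ with $v\perp\psi$, as
$\kappa\to0$,
\[
\<S_\kappa h_\kappa,a\psi+v\>=-i\kappa\bar a\<h_\kappa,\Phi^\circ\>
+\<S_\kappa h_\kappa,v\>=o(1)\|a\psi+v\|_\kappa .
\]
Thus $\|\mathsf Sh_\kappa\|_\kappa\to0$, while $\|h_\kappa\|_\kappa\to\|h\|_{H^1}$.
By \eqref{e:M}, $M[h_\kappa]\to L[h]/(s_+-s_-)$. Then \eqref{e:Mcoercive} gives
\eqref{e:constrained}.

For the chains, this argument covers the even class. On functions odd in $y_i$, the
operator $L$ is nonnegative, and zero is an isolated simple eigenvalue. Its
eigenfunction $\Phi_{y_i}$ does not have zero mean, since $P\Phi$ is a nonzero
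element of $L^2(\R^d)$. So \eqref{e:constrained} holds there too.

The rest is the standard energy-Casimir argument. Let $W=u-U$ and $W_0=\Phi-U$, with
$U=0$ for the chains. Equation \eqref{e:ZK} conserves $PW$, $\|W\|^2$ and
\[
\mathcal E(W)=\int_\Omega\tfrac12|\nabla W|^2+\tfrac12(c-U)W^2-\tfrac16W^3-g_0W .
\]
Here $g_0=-\Delta W_0+(c-U)W_0-W_0^2/2$, which depends only on $y$. Then $W_0$ is a
critical point of $\mathcal E$, with Hessian $L$. Consider the conserved,
translation-invariant functional
\[
\mathcal E(W)-\mathcal E(W_0)+\Lambda\|P(W-W_0)\|^2
+\Lambda\big(\|W\|^2-\|W_0\|^2\big)^2 .
\]
If $Ph=0$, then $\<h,W_0\>=\<h,\Phi^\circ\>$. Also $H^1\subset L^3$ for $N\le6$. So
by \eqref{e:constrained}, for large $\Lambda$ the functional is comparable to
$\|h\|_{H^1}^2$ when $W=W_0+h$ with $h\perp\psi$ small. Near the orbit of $W_0$, this
orthogonality can always be achieved by a translation in $x$. A continuity argument
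in $t$ proves the corollary.

\section{Concluding remarks}
\label{s:conclusions}

We have shown that the transverse instability of the cnoidal waves of the ZK
equation does not depend on their being plane. For $N\le5$ it affects every
symmetric single-crested pattern with $\Phi_x\notin L^2(\Omega)$. This condition
cannot be dropped, since guided cnoidal waves and chains of solitary waves are
linearly stable in the whole space. In two and three dimensions an arbitrarily weak
jet is enough to carry stable wave trains.

Several questions remain open. Theorem~\ref{t:unstable} does not cover patterns with
staggered or slanted crests, such as hexagonal lattices.
Proposition~\ref{p:criterion} contains no small parameter, but we have verified its
hypotheses only for small $\delta$ and for large $T$, and we do not claim that all
localized patterns are stable. Finally, our nonlinear result is restricted to
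co-periodic perturbations. The form $M$ is conserved only by the linearized flow, so
the method of \cite{BdR} does not apply directly, and we do not know whether these
patterns are nonlinearly stable under perturbations localized in all variables.

\end{document}
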